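# The central limit theorem for s(n+r) − s(n) by induction on r

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosten, Janvresse and de la Rue proved a central limit theorem, with rates, for the change in the base-$b$ sum of digits when a fixed integer $r$ is added. We give a short, self-contained proof of their full theorem. The distance to the Gaussian satisfies, as an inequality and up to a constant factor, the same recurrence as the variance. It is therefore at most a constant times the variance, and the theorem follows by rescaling. In a separate supplement we improve their rate $\rho^{-1/8}$ for distribution functions to the optimal $\rho^{-1/2}$, where $\rho$ is the number of blocks of $r$.

## 1. Introduction

Fix a base $b\ge2$, and let $s(n)$ be the sum of the base-$b$ digits of $n\in\mathbb N=\{0,1,2,\dots\}$. For $r\in\mathbb N$ and $d\in\mathbb Z$, put

$$\Delta_r(n)=s(n+r)-s(n),\qquad \mu^{(r)}(d)=\lim_{N\to\infty}\frac1N\,\#\{n<N:\Delta_r(n)=d\}.$$

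These limits exist and define a probability measure (Bésineau [2]; we reprove this in Section 2). Let $X_r$ be a random variable with law $\mu^{(r)}$, and let $\sigma_r^2$ be its variance. For $r\ge1$, let $F_r$ be the distribution function of $X_r/\sigma_r$. Let $Y$ be a standard normal variable, with distribution function $\Phi$.

A *block* in the expansion of $r$ is a maximal run of digits $0$, a maximal run of digits $b-1$, or a single digit in $\{1,\dots,b-2\}$. Let $\rho(r)$ be the number of blocks, with $\rho(0)=0$.

**Theorem 1.** *For every $r\ge1$, the variable $X_r$ has mean zero and the following hold.*

*(a) The variance satisfies*
$$\frac{b-1}{2}\,\rho(r)\le\sigma_r^2\le b^2\rho(r).$$

*(b) For every thrice differentiable $h:\mathbb R\to\mathbb R$ with $\|h'''\|_\infty<\infty$,*
$$\bigl|\mathbb E\,h(X_r/\sigma_r)-\mathbb E\,h(Y)\bigr|\le\frac{4b^2\|h'''\|_\infty}{\sigma_r}\le\frac{8b^{3/2}\|h'''\|_\infty}{\sqrt{\rho(r)}}.$$

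*(c) There is a constant $K_b$, depending only on $b$, such that*
$$\|F_r-\Phi\|_\infty\le K_b\,\rho(r)^{-1/8}.$$

*In particular, $X_r/\sigma_r$ converges in law to $Y$ as $\rho(r)\to\infty$.*

### Previous results

Apart from the values of the constants, Theorem 1 is due to Hosten, Janvresse and de la Rue [7, Theorems 1.2–1.4]. They state (a) with the weaker constants $b/4$ and $2b^2$, and (b) with an unspecified constant.

To my knowledge, theirs is the only earlier proof covering every base. It transfers the problem to the $b$-adic odometer and bounds the variance by an induction with many cases. It then splits $X_r$ into one summand per nonzero block and shows that these summands are $\phi$-mixing. Finally it applies a normal approximation theorem of Sunklodas for $\phi$-mixing sequences.

In base 2, Emme and Prikhod'ko [5] had bounded the variance, and Emme and Hubert [4] had proved a central limit theorem along generic sequences of integers $r$. Also in base 2, Spiegelhofer and Wallner [9] proved a local limit theorem with error $O(\rho^{-1}\log^4\rho)$, using cumulants up to order five and Fourier inversion. Tarłowski [10] recently described the binary measures by stopped random walks, quoting the central limit theorem from [7, 9].

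### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. It uses the recurrence given by the last digit, induction on $r$, and Taylor's formula. It needs no ergodic theory, mixing, characteristic functions or previously known limit theorem. Two observations make it short.

- One comparison principle (Lemma 3) computes the mean, identifies the variance, and bounds the Gaussian approximation error by a multiple of the variance. Blocks play no role in this error bound.
- The variance is a series of nonnegative terms, from which the lower bound in (a) can be read off.

Section 5 is not needed for Theorem 1. It proves the following sharpening of (c), which I have not found in the literature.

**Theorem 2.** *There are constants $c_b,C_b>0$ such that, for all $r\ge1$,*
$$c_b\,\rho(r)^{-1/2}\le\|F_r-\Phi\|_\infty\le C_b\,\rho(r)^{-1/2}.$$

### Credit for the ingredients

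The recurrence (2) goes back to [2]. The relations (3) and (5) and the argument of Lemma 4 appear in [9] for base 2 and in [7] for all bases. All are proved again here.

Section 4 uses Lindeberg's replacement idea, expressed in Zolotarev's metric [11], as in the contraction method for distributional recurrences (see [8]). Spiegelhofer and Wallner [9] also insert an approximation into the digit recurrence and track the error, for characteristic functions and block by block. Section 5 follows their use of the cumulant generating function, but bounds the whole function at once.

## 2. The last digit

**Existence.** If $(n\bmod b^k)<b^k-r$, then adding $r$ changes only the last $k$ digits of $n$. For such $n$, the value $\Delta_r(n)$ depends only on $n\bmod b^k$, and $|\Delta_r(n)|\le kb$. The remaining $n$ have density at most $rb^{-k}$.

Thus the upper and lower densities of $\{\Delta_r=d\}$ differ by at most $rb^{-k}$ for every $k$. So $\mu^{(r)}(d)$ exists, and

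$$1-rb^{-k}\le\sum_{|d|\le kb}\mu^{(r)}(d)\le1.\tag{1}$$

Hence $\mu^{(r)}$ is a probability measure with exponential tails, and all its moments are finite. Clearly $X_0=0$.

**The recurrence.** Write $r=bq+a$ and $n=bm+j$, with $0\le a,j<b$. Let $c=\lfloor(j+a)/b\rfloor\in\{0,1\}$ be the carry. Then $n+r=b(m+q+c)+(j+a-bc)$, so

$$\Delta_r(n)=a-bc+\Delta_{q+c}(m).$$

Exactly $a$ of the $b$ values of $j$ give $c=1$. Taking densities, we obtain the equality in law

$$X_r\overset{d}{=}\xi+X_R,\qquad\text{where}\quad \xi=a-bc,\quad R=q+c.\tag{2}$$

Here $c$ is now a Bernoulli variable with $\mathbb P(c=1)=a/b$, independent of $X_0,X_1,\dots$ and of $Y$. We have

$$\mathbb E\,\xi=0,\qquad \mathbb E\,\xi^2=a(b-a),\qquad|\xi|\le b.$$

We keep the notation $q,a,c,\xi,R$, all of which depend on $r$.

**Lemma 3 (comparison).** *Let $f:\mathbb N\to\mathbb R$ satisfy $f(0)=0$. If $f(r)\le\mathbb E f(R)$ for all $r\ge1$, then $f\le0$. If $f(r)=\mathbb E f(R)$ for all $r\ge1$, then $f=0$.*

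*Proof.* For $r=1$ the inequality reads $f(1)\le f(1)/b$, so $f(1)\le0$. For $r\ge2$ we have $R\le\lceil r/b\rceil<r$ almost surely, so $f(r)\le0$ by induction. For the second statement, apply the first to $f$ and $-f$. ∎

By (2), the function $f(r)=\mathbb E X_r$ satisfies $f(r)=\mathbb E f(R)$. Hence $\mathbb E X_r=0$ for all $r$.

Put $v(r)=\sigma_r^2$ and take second moments in (2). The cross term vanishes because $\mathbb E(X_R\mid c)=0$, so

$$v(r)=\mathbb E\,v(R)+a(b-a).\tag{3}$$

In particular, $v(bq)=v(q)$.

## 3. The variance: proof of (a)

Let $g:\mathbb R\to[0,\infty)$ be the $b$-periodic function that interpolates linearly between the values

$$g(j)=j(b-j),\qquad j=0,1,\dots,b.$$

Its slopes are $b-2j-1$ for $0\le j<b$, so it is $(b-1)$-Lipschitz. Since $g(0)=0$, the series $V(x)=\sum_{k\ge0}g(x/b^k)$ converges. Its sum is Lipschitz with constant $(b-1)\sum_{k\ge0}b^{-k}=b$.

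Each term of the series is affine between consecutive integers, and hence so is $V$. Therefore $V(r/b)=\mathbb E\,V(R)$, and

$$V(r)=g(r)+V(r/b)=a(b-a)+\mathbb E\,V(R).$$

By (3) and Lemma 3, applied to $v-V$, we obtain

$$v(r)=\sum_{k\ge0}g(r/b^k),\tag{4}$$

and consequently

$$|v(r+1)-v(r)|\le b.\tag{5}$$

(For $b=2$, the series in (4) is twice the classical expression [1] for the discrepancy of the van der Corput sequence. The link between that discrepancy and the variance is noted in [9].)

**Lower bound.** We first observe that

$$g(x)+g(x/b)\ge b-1\qquad\text{whenever } (x\bmod b^2)\in[1,b^2-1].\tag{6}$$

The left side is $b^2$-periodic and affine between consecutive integers, so it suffices to check $x=1,\dots,b^2-1$. For such $x$, one of $x$ and $x/b$ is an integer not divisible by $b$. At that integer, $g\ge b-1$.

Write $r=\sum_{k\ge0} r_kb^k$ in base $b$, and let $k$ be the position of the most significant digit of a block. Then $(r_{k+1},r_k)$ is neither $(0,0)$ nor $(b-1,b-1)$. Thus $1\le br_{k+1}+r_k\le b^2-2$, and (6) applies to $x=r/b^k$.

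Sum over these $\rho(r)$ positions. Each term of (4) is counted at most twice, so $2v(r)\ge(b-1)\rho(r)$.

**Upper bound.** This is not needed for (b) or (c). It follows from (5) and the next lemma, with $f=v$ and $D=b$.

**Lemma 4.** *Suppose that $f:\mathbb N\to\mathbb C$ satisfies $f(0)=0$, $f(br)=f(r)$ and $|f(r+1)-f(r)|\le D$ for all $r$. Then $|f(r)|\le bD\rho(r)$.*

*Proof.* Let $r\ge1$. Erase its last block, of length $j$, to obtain an integer $p$ with $\rho(p)=\rho(r)-1$. Then $r$ equals $b^jp$, or $b^j(p+1)-1$, or $bp+a$ with $1\le a\le b-2$. Accordingly, $|f(r)-f(p)|$ is at most $0$, $2D$ or $aD$. Each is at most $bD$, and induction finishes the proof. ∎

## 4. The normal approximation: proof of (b) and (c)

For random variables $U,U'$ with finite third absolute moments, put

$$\zeta(U,U')=\sup\bigl\{|\mathbb E\,h(U)-\mathbb E\,h(U')| : h\text{ thrice differentiable},\ \|h'''\|_\infty\le1\bigr\}.$$

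This quantity depends only on the two laws and satisfies the triangle inequality. We use two further properties.

**(Z1)** If $W$ has finite third absolute moment and is independent of $(U,U')$, then $\zeta(U+W,U'+W)\le\zeta(U,U')$. To see this, condition on $W$ and note that the class of test functions is invariant under translation.

**(Z2)** If $U$ and $U'$ have the same mean and variance, then
$$\zeta(U,U')\le\tfrac16\bigl(\mathbb E|U|^3+\mathbb E|U'|^3\bigr).$$
Indeed, $h(x)$ differs from its quadratic Taylor polynomial at $0$ by at most $|x|^3/6$, and that polynomial has the same expectation at $U$ and $U'$.

Let $Y_r=\sqrt{v(r)}\,Y$ and $\varepsilon(r)=\zeta(X_r,Y_r)$. Then $\varepsilon(0)=0$, and $\varepsilon(r)$ is finite by (Z2).

**Proposition 5.** *For all $r\in\mathbb N$, we have $\varepsilon(r)\le4b^2v(r)$.*

*Proof.* It suffices to show that

$$\varepsilon(r)\le\mathbb E\,\varepsilon(R)+4b^2\,a(b-a).\tag{7}$$

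For then, by (3), Lemma 3 applies to $\varepsilon-4b^2v$.

Given $c$, both $\xi$ and $R$ are constants. Conditioning on $c$ and using (Z1), we get $\zeta(\xi+X_R,\ \xi+Y_R)\le\mathbb E\,\varepsilon(R)$. So (2) and the triangle inequality give

$$\varepsilon(r)\le\mathbb E\,\varepsilon(R)+\zeta(\xi+Y_R,\ Y_r).$$

If $a=0$, the last term vanishes, because $\xi=0$ and $v(R)=v(r)$.

If $a\ne0$, we remove the Gaussian part common to the two variables. Put $m=\min\{v(q),v(q+1)\}$. By (5) and (3),

$$0\le v(R)-m\le b,\qquad 0\le v(r)-m\le b+b^2/4\le b^2.$$

Define

$$U=\xi+\sqrt{v(R)-m}\;Y,\qquad U'=\sqrt{v(r)-m}\;Y.$$

Adding an independent centred Gaussian of variance $m$ to $U$ and to $U'$ gives the laws of $\xi+Y_R$ and $Y_r$, respectively. Both $U$ and $U'$ are centred, and by (3) both have variance $v(r)-m$. Also $|U|\le b(1+|Y|)$ and $|U'|\le b|Y|$. Since $\mathbb E|Y|\le1$ and $\mathbb E|Y|^3\le2$, properties (Z1) and (Z2) give

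$$\zeta(\xi+Y_R,\ Y_r)\le\zeta(U,U')\le\frac{b^3}{6}\Bigl(\mathbb E(1+|Y|)^3+\mathbb E|Y|^3\Bigr)\le\frac{11}{6}b^3.$$

This is at most $4b^2a(b-a)$, because $a(b-a)\ge b-1\ge b/2$. This proves (7). ∎

**Proof of (b).** The third derivative of $x\mapsto h(x/\sigma_r)$ is bounded by $\|h'''\|_\infty/\sigma_r^3$. By Proposition 5,

$$\bigl|\mathbb E\,h(X_r/\sigma_r)-\mathbb E\,h(Y)\bigr|\le\frac{\|h'''\|_\infty}{\sigma_r^3}\,\varepsilon(r)\le\frac{4b^2\|h'''\|_\infty}{\sigma_r}.$$

The second inequality in (b) follows because $\sigma_r^2\ge b\rho(r)/4$ by (a).

**Proof of (c).** This is the usual smoothing step, also used in [7]. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\eta=\rho(r)^{-1/8}$ and $B=8b^{3/2}\|\chi'''\|_\infty$.

The function $h(x)=\chi((x-t)/\eta)$ lies between the indicators of $(-\infty,t]$ and $(-\infty,t+\eta]$. For this function the bound in (b) is $B\eta^{-3}\rho(r)^{-1/2}=B\eta$. Hence, for every $t$,

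$$F_r(t)\le\Phi(t+\eta)+B\eta,\qquad F_r(t+\eta)\ge\Phi(t)-B\eta.$$

Since $\Phi$ is $1$-Lipschitz, $\|F_r-\Phi\|_\infty\le(1+B)\eta$. This completes the proof of Theorem 1. ∎

## 5. Supplement: the optimal rate

We prove Theorem 2. Besides Cauchy's estimates, we use Esseen's smoothing inequality [6, Section XVI.3]. It states that if a centred law has distribution function $F$ and characteristic function $\varphi$, then for every $T>0$,

$$\|F-\Phi\|_\infty\le\frac1\pi\int_{-T}^{T}\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}.\tag{8}$$

Bounds of the optimal order are known for uniformly elliptic inhomogeneous Markov chains [3]. They do not apply directly to the chain of carries, since no new carry can arise along a run of zeros of $r$.

Put $\delta=1/(20b)$. By (1), the function $M_r(z)=\mathbb E\,e^{zX_r}$ is holomorphic in the disc $|z|<\delta$.

**Lemma 6.** *For all $r\in\mathbb N$ and $|z|<\delta$, we have $M_r(z)\ne0$, and the number*
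$$u_r=e^{-bz}\,\frac{M_{r+1}(z)}{M_r(z)}-1$$
*satisfies $|u_r|\le1/4$.*

*Proof.* Whenever $M_q(z)\ne0$, the recurrence (2) gives

$$M_{bq+a}(z)=e^{az}M_q(z)\Bigl(1+\frac ab\,u_q\Bigr),\qquad0\le a\le b.\tag{9}$$

The case $a=b$ is just the identity $M_{b(q+1)}=M_{q+1}$. Put $\omega=e^{(1-b)z}$, so that $|\omega-1|\le e^{1/20}-1<1/14$.

We use induction on $r$. We have $M_0=1$, and (9) with $q=0$, $a=1$ gives $1+u_0=\omega(1+u_0/b)$. Thus $|u_0|\le\frac1{14}+\frac{15}{28}|u_0|$, so $|u_0|\le\frac2{13}<\frac14$.

Now let $r=bq+a\ge1$ with $0\le a<b$. Since $q<r$, the induction hypothesis and (9) show that $M_r(z)\ne0$. Dividing (9) for $a+1$ by (9) for $a$ gives

$$1+u_r=\omega\Bigl(1+\frac{u_q}{b+au_q}\Bigr).$$

Here $|b+au_q|\ge3b/4\ge3/2$, so the fraction has modulus at most $1/6$. Therefore $|u_r|\le\frac1{14}+\frac{15}{14}\cdot\frac16=\frac14$. ∎

*Proof of Theorem 2.* By Lemma 6, $M_r$ has a unique holomorphic logarithm $L_r$ in the disc with $L_r(0)=0$. Uniqueness gives $L_0=0$, $L_{br}=L_r$, and

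$$L_{r+1}(z)-L_r(z)=bz+\operatorname{Log}(1+u_r),$$

where $\operatorname{Log}$ is the principal branch. The right side has modulus at most $\frac1{20}+\frac13<1$. Lemma 4 and Theorem 1(a) now give

$$|L_r(z)|\le b\rho(r)\le4\sigma_r^2\qquad(|z|<\delta).$$

The Taylor series of $L_r$ begins with $\sigma_r^2z^2/2$. By Cauchy's estimates, its $n$th coefficient has modulus at most $4\sigma_r^2\delta^{-n}$. Hence, with $A=8\delta^{-3}$,

$$|L_r(z)-\sigma_r^2z^2/2|\le A\sigma_r^2|z|^3\qquad(|z|\le\delta/2).$$

Let $r\ge1$, $T=\sigma_r/(4A)$ and $|t|\le T$. Then $|t|/\sigma_r\le\delta/2$, so the characteristic function of $X_r/\sigma_r$ has the form

$$\varphi(t)=e^{-t^2/2+w},\qquad|w|\le A|t|^3/\sigma_r\le t^2/4.$$

Since $|e^w-1|\le|w|e^{|w|}$, it follows that

$$|\varphi(t)-e^{-t^2/2}|\le\frac{A}{\sigma_r}\,|t|^3e^{-t^2/4}.$$

Substituting in (8) gives $\|F_r-\Phi\|_\infty=O_b(1/\sigma_r)$. This is $O_b(\rho(r)^{-1/2})$ by Theorem 1(a).

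For the lower bound, $X_r$ is integer-valued, so $F_r$ is constant on $[0,1/\sigma_r)$. Since $1/2\le\sigma_r^2\le b^2\rho(r)$,

$$2\|F_r-\Phi\|_\infty\ge\Phi(1/\sigma_r)-\Phi(0)\ge\frac{\Phi'(\sqrt2)}{\sigma_r}\ge\frac{\Phi'(\sqrt2)}{b\sqrt{\rho(r)}}.$$

This proves Theorem 2. ∎
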